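# Exact multifractal spectrum of order-parameter oscillations induced by cluster synchronisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Below the threshold of complete synchrony, phase oscillators on brain networks have an oscillating global order parameter. Simulations on the human connectome core found these oscillations to be multifractal and attributed this to synchronised clusters. Here we derive the small-window spectrum of multifractal detrended fluctuation analysis with linear detrending. On any network, and for almost all natural frequencies, we prove that the order parameter is constant only in a phase-locked state. Consequently, every solution of a network that cannot lock has a spectrum of width at least one, with or without clusters. For $k$ drifting clusters with generic amplitudes and frequencies, we obtain the whole spectrum:

$$qH_q=\min_{0\le j\le J}\left[(2+j)q+\tfrac12 j(j+1)\right],\qquad 1\le J\le k-1 .$$

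Its width is the integer $J$, and it has kinks at $q=-1,\dots,-J$. Every allowed value of $J$ occurs, so the width gives a sharp lower bound on the number of clusters.

## I. INTRODUCTION

*Partial synchronisation on the human connectome* occupies a broad range of couplings, in which the Kuramoto order parameter oscillates in time [1]. Tadić, Mitrović Dankulov and Melnik [2] studied this range on the connectome core. They identified three large clusters from Laplacian eigenvectors and found numerically that the order parameter is multifractal. The generalised Hurst exponents $H_q$ of the weighted and binary networks were alike for $q>0$ and different for $q<0$. Broad spectra have also been measured on simplicial assemblies [3]. These studies give no formula for $H_q$, and they leave open which property of the clusters it measures.

*The theory of cluster synchronisation* mostly concerns the existence and stability of clusters [4–6]. Less is known about what the order parameter reveals. Hsiao, Lo and Zhu [7] proved that convergence of the complex order parameter to a sufficiently large limit is equivalent to phase locking. That part of their work requires all-to-all coupling.

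*Multifractal detrended fluctuation analysis* (MFDFA) [8] responds to smooth features of a signal as well as to singular ones. A sinusoid has the small-window exponent 2 [9]. Oświęcimka et al. [10] observed numerically that local extrema contribute an exponent near 3 and broaden the measured spectrum. Biferale et al. [11] derived bifractal exit-distance statistics from the zeros of the first derivative. We use this mechanism together with Berry's idea [12] that rarer and more degenerate critical points dominate successively higher moments.

Starting from the observations in [2], we prove two kinds of results. Theorems 1 and 2 hold for arbitrary networks and couplings, and they allow chaotic motion. Theorems 3 and 4 give the full spectrum of cluster states. To our knowledge, the sequence of kinks and the sharp relation between the width and the number of clusters are new.

Section II treats the order parameter on a general network. Section III constructs cluster states and classifies their degenerate extrema. The spectra are derived in Section IV and discussed in Section V.

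## II. OSCILLATOR NETWORK AND ITS ORDER PARAMETER

### 1. The model and its flat points

Consider $N$ nodes with symmetric weights $W_{ij}\ge0$ and strengths $S_i=\sum_jW_{ij}>0$. As in [2], the phases obey

$$\dot\theta_i=\omega_i+K\sum_jP_{ij}\sin(\theta_j-\theta_i),\qquad P_{ij}=W_{ij}/S_i,\quad K>0. \tag{1}$$

We write

$$Z=\frac1N\sum_i e^{\mathrm i\theta_i},\qquad r=|Z|,\qquad R=r^2 .$$

A state is *locked* if all $\dot\theta_i$ are equal, in which case it rotates rigidly for all time. Its frequency must be $\bar\omega=\sum S_i\omega_i/\sum S_i$. For example, no locked state exists if $|\omega_i-\bar\omega|>K$ for some node.

The time derivative $g_j=d^jR/dt^j$ is a function on phase space. We call a point *$j$-flat* if $g_1=\dots=g_j=0$ there, and we put $G_j=(g_1,\dots,g_j)$.

The letters $c,C$ denote positive constants that may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$.

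### 2. A constant order parameter implies phase locking

**Theorem 1.** *Fix any network and any $K$. For all $\omega$ outside a semialgebraic set of dimension at most $N-1$, every solution with constant $r$ is locked.*

The exceptional set has probability zero for Gaussian frequencies. It can be nonempty: on the complete graph, two antipodal pairs rotating at different speeds have $r\equiv0$.

*Proof.* Write (1) as $\dot\theta=\omega+f(\theta)$, and use $v=\dot\theta$ as a variable in place of $\omega$. Since $\dot v=Df(\theta)v$,

$$g_j=\big(v\cdot\partial_\theta+(Df\,v)\cdot\partial_v\big)^jR .$$

The first operator raises the degree in $v$ by one, and the second preserves it. Thus $g_j$ is a polynomial in $v$ of degree at most $j$, and its part of degree $j$ is $h_j=(v\cdot\partial_\theta)^jR$. We claim that the algebraic set

$$\Sigma=\{(\theta,v)\in\mathbb T^N\times\mathbb R^N:\ g_j=0\text{ for all }j\ge1\}$$

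has dimension at most $N+1$.

Fix $\theta$ and allow $v\in\mathbb C^N$. All the $h_j$ vanish exactly when

$$\Big(\sum_i e^{\mathrm i\theta_i}e^{\mathrm i v_it}\Big)\Big(\sum_i e^{-\mathrm i\theta_i}e^{-\mathrm i v_it}\Big)$$

is constant in $t$. Group the nodes into blocks with equal $v_i$, and consider the sums of $e^{\mathrm i\theta_i}$ over the blocks.

If the constant is zero, one factor vanishes identically, so every block sum vanishes. Otherwise the first factor is a zero-free entire function of exponential type. By Hadamard's theorem it is a single exponential, so all block sums but one vanish.

Let $m(\theta)$ be the largest number of blocks in a partition with at most one nonzero block sum. We have shown that the common zero set of the $h_j$ has complex dimension at most $m(\theta)$.

The same bound holds for the common zero set of the $g_j$. To see this, homogenise $g_j$ to degree $j$ with an extra variable $v_0$. A component of dimension $d$ generates a closed cone of dimension $d+1$. This cone meets $\{v_0=0\}$ in dimension at least $d$, and all the $h_j$ vanish on the intersection. Hence the real fibre of $\Sigma$ over $\theta$ also has dimension at most $m(\theta)$.

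If $m(\theta)=m$, the phases satisfy $m-1$ nontrivial algebraic conditions on disjoint sets of variables. Such $\theta$ form a set of dimension at most $N-m+1$. Adding base and fibre dimensions [13] proves the claim.

Now remove the locked states from $\Sigma$ and map the remainder to $\omega=v-f(\theta)$. Every nonempty fibre contains the surface swept out by an unlocked orbit under rigid rotations, so it has dimension at least two. The image therefore has dimension at most $N-1$ [13]. ∎

For these frequencies, convergence of $r(t)$ forces the limit set to consist of locked states, so $\dot\theta_i-\dot\theta_j\to0$. The proof uses only that $f$ is a trigonometric polynomial invariant under rigid rotations. It therefore also covers directed links, phase lags and simplicial interactions.

## III. CLUSTER SYNCHRONISATION AND FLAT POINTS

### 1. Cluster states and the Laplacian spectrum

Let $k\ge2$, $A\in(0,\infty)^k$ and $\nu\in\mathbb R^k$. A solution is a *cluster state of type $(A,\nu)$ and accuracy $\eta$* if there are disjoint node sets $\mathcal C_1,\dots,\mathcal C_k$, leaving out at most $\eta N$ nodes, and real functions $\varphi_a(t)$ such that

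$$\Big|\frac1N\sum_{i\in\mathcal C_a}e^{\mathrm i\theta_i}-A_ae^{\mathrm i\varphi_a}\Big|\le\eta,\qquad|\dot\varphi_a-\nu_a|\le\eta\qquad(t\ge0). \tag{2}$$

No symmetry of the network is assumed, and the nodes left out may move in any way.

The following criterion, in the spirit of the cohesiveness conditions in [6], shows that such states occur. Partition the network into connected modules $\mathcal C_a$, each with at least two nodes. Let $S_i^0$ be the strength of node $i$ within its module. Put $P^0_{ij}=W_{ij}/S_i^0$ within modules and $P^0_{ij}=0$ between them. Let $\pi_i$ be $S^0_i$ normalised to sum to one on each module.

Denote by $\lambda$ the smallest nonzero eigenvalue of $I-P^0$. The *spread* of a vector on a module is its maximum minus its minimum there. Let $\sigma$ be the largest spread of $\omega$ on a module, and set

$$\Theta=\frac{2+\ln(1/\pi_{\min})}{\lambda},\qquad \varepsilon=\max_i\Big(1-\frac{S^0_i}{S_i}\Big).$$

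**Proposition 1.** *Suppose that $\varepsilon>0$ and $\Theta(\sigma/K+4\varepsilon)\le\frac12$. After a transient, every solution with initial spread at most $\frac12$ on each module is a cluster state with*

$$\nu_a=\sum_{i\in\mathcal C_a}\pi_i\omega_i,\qquad\eta=\max(2K,5\Theta)\,\varepsilon .$$

*The amplitudes $A$ depend only on the modules, on $K$ and on the deviations $\omega_i-\nu_a$. A null set of pairs $(A,\nu)$ arises only from a null set of $\omega$.*

*Proof.* On one module, consider

$$\dot x_i=K\sum_jP^0_{ij}c_{ij}(t)(x_j-x_i)+b_i(t),\qquad c_{ij}=c_{ji}\in[\tfrac12,1]. \tag{3}$$

For $b=0$, the evolution preserves the $\pi$-mean and does not increase the spread. It contracts the mean-free part in $L^2(\pi)$ at rate at least $K\lambda/2$. Over a time $t$, it therefore multiplies the spread by at most $\min(1,\pi_{\min}^{-1/2}e^{-K\lambda t/2})$. The integral of this factor is $\Theta/K$. By Duhamel's formula, the forcing adds at most $\Theta/K$ times its own largest spread.

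Equation (1) has the form (3) with $c_{ij}=\sin(\theta_j-\theta_i)/(\theta_j-\theta_i)$ and $b_i=\omega_i+Ku_i$, where

$$|u_i|\le\sum_j|P_{ij}-P^0_{ij}|\le2\varepsilon .$$

By continuation in time, the spread of $\theta$ never exceeds 1.

Next take an isolated module started from equal phases. Its spread stays at most $\frac12$. Its velocities solve (3) with $b=0$ and $c_{ij}=\cos(\theta_j-\theta_i)$, so they converge exponentially to $\nu_a$. The module thus approaches a locked solution $\theta^*+\nu_at$.

In the full network, $x=\theta-\theta^*$ solves (3) with $b_i=\nu_a+Ku_i$ and $c_{ij}\ge\cos1>\frac12$. Its spread is eventually at most $5\Theta\varepsilon$, and its $\pi$-mean moves at a speed within $2K\varepsilon$ of $\nu_a$. This gives (2) with $A_a=N^{-1}|\sum_{\mathcal C_a}e^{\mathrm i\theta_i^*}|$.

Finally, $A_a$ is a nonconstant analytic function of the phase differences of $\theta^*$ in module $a$. A null set of $(A,\nu)$ therefore pulls back to a null set of phase differences and frequencies $\nu$. The locking equations express $\omega$ as a smooth function of these $N$ variables, so the corresponding set of $\omega$ is null. ∎

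These clusters are consistent with the eigenvector criterion of [2]. Test vectors constant on modules show that $I-P$ has $k$ eigenvalues $\mu\le2\varepsilon$. A corresponding eigenvector $x$ is a stationary solution of (3) with $K=c_{ij}=1$ and $b=\mu x+(P-P^0)x$. Its spread on each module is therefore at most $8\Theta\varepsilon\|x\|_\infty$.

### 2. Flat points created by $k$ clusters

A cluster state locally resembles the ideal signal

$$Z_\varphi(t)=\sum_{a=1}^kA_ae^{\mathrm i(\varphi_a+\nu_at)},\qquad\varphi\in\mathbb T^k. \tag{4}$$

For this signal, $g_j(\varphi)$ is the $j$th derivative of $|Z_\varphi|^2$ at $t=0$. Let $J=J(A,\nu)$ be the largest $j$ for which a $j$-flat point exists.

**Proposition 2.** *Let the $\nu_a$ be distinct. For almost every $A$:*

*(a) For $j\le k-1$, the map $G_j$ has rank $j$ at every $j$-flat point with $Z\ne0$.*

*(b) $1\le J\le k-1$.*

*(c) Some $J$-flat point has $Z\neq0$.*

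*(d) If $k\le4$, then $Z$ and $\dot Z$ have no common zero.*

*Moreover, each value $J=1,\dots,k-1$ is taken on a nonempty open set of pairs $(A,\nu)$.*

*Proof.* Put $z_a=A_ae^{\mathrm i\varphi_a}$. By the Vandermonde determinant, the derivatives $Z,\dot Z,\dots,Z^{(k-1)}$ at $t=0$ are linear coordinates for $z\in\mathbb C^k$.

(a) We have $g_j=2\,\mathrm{Re}(\bar ZZ^{(j)})$ plus terms in lower derivatives. Hence $z\mapsto G_j$ is a submersion where $Z\ne0$. The parametric form of Sard's theorem, with parameter $A$, gives (a).

(b) A maximum of $R$ is 1-flat, so $J\ge1$. At a $k$-flat point with $Z\ne0$, the kernel of $dG_{k-1}$ would contain $(1,\dots,1)$ by rotation invariance. It would also contain $\nu$, because $\nu\cdot\nabla g_j=g_{j+1}$. This contradicts (a).

If instead $Z$ vanishes to order $p$ at $t=0$, then $1\le p\le k-1$. The point is $j$-flat exactly for $j\le2p-1$, so $k$-flatness confines $z$ to a subspace of real dimension $2(k-p)<k$. The corresponding amplitudes form a null set.

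(c) For $j\le k-1$, let $E_j$ be the set of amplitudes admitting a $j$-flat point with $Z\ne0$. It is semialgebraic, so $\overline{E_j}\setminus E_j$ is null [13]. It suffices to approximate each $j$-flat $z$ with $Z=0$ by $j$-flat points with $Z\ne0$.

Near $t=0$, write $Z(t)=s(t)^pe^{\mathrm i\beta(t)}$ with $s,\beta$ real analytic and $s(0)=0$. We replace $s^p$ by a Butterworth polynomial:

$$\widetilde Z(t)=e^{\mathrm i\beta(t)}\prod_{\xi^{2p}=-1,\ \mathrm{Im}\,\xi>0}\big(s(t)-x\xi\big),\qquad x>0.$$

Then $|\widetilde Z|^2=x^{2p}+s^{2p}$. This is positive, and its first $2p-1\ge j$ derivatives vanish at $t=0$. The vector in $\mathbb C^k$ with the same derivatives of orders $0,\dots,k-1$ as $\widetilde Z$ is therefore $j$-flat with $Z\neq0$. It tends to $z$ as $x\to0$.

(d) The subspace $Z=\dot Z=0$ is trivial for $k=2$. For larger $k$ it has real dimension $2k-4$ and is rotation invariant. Its amplitudes thus fill a set of dimension at most $2k-5$, which is less than $k$ for $k\le4$.

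For the last assertion, note that a full-rank zero of $G_j$ survives small perturbations, and so does the absence of zeros of $G_{j+1}$. Adding a sufficiently small cluster to a generic example therefore leaves $J$ unchanged. It remains to realise $J=k-1$, which is automatic for $k=2$.

Given a generic example with $J=k-1$, add a cluster of amplitude $x\nu_{k+1}^{-k}$ and let $\nu_{k+1}\to\infty$. In $C^1$, the functions $g_1,\dots,g_{k-1}$ tend to their old values, while $g_k$ tends to

$$g_k^{\rm old}+2x\,\mathrm{Re}\big(\mathrm i^ke^{\mathrm i\varphi_{k+1}}\bar Z\big).$$

For large $x$, this has a simple zero in $\varphi_{k+1}$ at the point supplied by (c). Thus $G_k$ has a full-rank zero for large $\nu_{k+1}$. Nearby generic examples with $k+1$ clusters have $J=k$. ∎

For three clusters there is a simple sufficient test. *If the three numbers $w_{ab}=A_aA_b(\nu_a-\nu_b)^2$ satisfy the strict triangle inequalities, a 2-flat point exists.*

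Suppose otherwise. Then $\gamma=g_2+\mathrm ig_1$ has no zero on the torus with coordinates $(x,y)=(\varphi_1-\varphi_3,\varphi_2-\varphi_3)$, and $\gamma(-x,-y)=\overline{\gamma(x,y)}$. Since

$$g_2=-2\sum_{a<b}w_{ab}\cos(\varphi_a-\varphi_b),$$

the function $\gamma$ is negative at $(0,0)$ and positive at $(\pi,0)$, $(0,\pi)$ and $(\pi,\pi)$. Its winding number is therefore odd on the circle $y=0$ and even on $y=\pi$. These circles are homotopic, which is a contradiction.

The test holds, for example, near $A\propto(1,3,1)$ with equally spaced frequencies.

## IV. MULTIFRACTAL SPECTRUM OF THE ORDER-PARAMETER FLUCTUATIONS

### 1. The fluctuation function

Sample $r$ with step $\delta$ over a record of duration $T$, and form the cumulative sum of the centred samples. Divide this profile into segments of $n$ samples, once from each end [8]. Each segment occupies a time interval $I$ of length $\tau=n\delta$. Let $F(I)$ be the root-mean-square residual of the least-squares line on it, and define

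$$F_q=\big\langle F(I)^q\big\rangle^{1/q},$$

where the average is over segments. The cases $q=0,+\infty,-\infty$ denote the geometric mean, the maximum and the minimum.

The relation $\delta F_q\approx\tau^{H_q}$ is the usual $F_q\sim n^{H_q}$ at fixed $\delta$, and the width is $\Delta H=H_{-\infty}-H_{+\infty}$. Since $F(I)\le n$, exponents above 1 cannot persist for long windows. We study short windows, with all constants independent of $\delta$, $n$ and $T$.

Our basic hypothesis is that, for some integer $J$ and some $b>0$,

$$\sum_{j=1}^{J+1}|R^{(j)}(t)|\ge b\quad\text{for all }t. \tag{5}$$

The constants may depend on $q$, $J$, $b$, the Lipschitz constant of $r$, and bounds on $R,\dots,R^{(J+2)}$. For $I=[t,t+\tau]$, define

$$D(I)=\max_Ir-\min_Ir,\qquad\rho(I)=\max_Ir,\qquad M(I)=\sum_{j=1}^{J+1}\tau^j|R^{(j)}(t)| .$$

**Lemma.** *Under (5), there are $n_0$ and $\tau_0>0$ such that, for $n\ge n_0$ and $\tau\le\tau_0$,*

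$$\delta F(I)\asymp\tau D(I),\qquad D(I)\asymp\frac{M(I)}{\rho(I)},\qquad D(I)\ge c\,\tau\max\big(\tau^J,\max_I|\dot R|\big). \tag{6}$$

*Proof.* We have $M\ge b\tau^{J+1}$. Taylor's theorem then gives

$$\tau\dot R(t+\tau s)=M\,[Q(s)+O(\tau)],\qquad0\le s\le1,$$

where $Q$ is a polynomial of degree at most $J$ with $\sum_j|Q^{(j)}(0)|=1$. All norms on such polynomials are equivalent. Hence $\tau|\dot R|\le CM$ on $I$, and $\tau|\dot R|\ge cM$ on a subinterval $I'$ of length $c\tau$.

The identity $r_2-r_1=(R_2-R_1)/(r_1+r_2)$ now gives $D\asymp M/\rho$. The last inequality in (6) follows because $\rho$ is bounded.

Comparing the profile with a line whose slope is its smallest increment gives $F\le nD$. For the converse, the increments of $r$ between samples in $I'$ have one sign and modulus at least $cD/n$. They equal the second differences of the residual $e$. For $n\ge n_0$, the interval $I'$ contains $3h$ consecutive samples with $h\ge cn$. These split into $h$ disjoint triples satisfying

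$$|e(l-h)-2e(l)+e(l+h)|\ge ch^2D/n .$$

At least $h$ residuals therefore have modulus at least $cnD$, so $F\ge cnD$. ∎

### 2. Arbitrary unlocked networks

**Theorem 2.** *Let $\omega$ avoid the exceptional set of Theorem 1. Take any solution whose limit set $\Omega$ contains no locked state. The largest $j$ for which $\Omega$ has a $j$-flat point is a finite integer $J_\Omega\ge1$. After a transient, and for $n\ge n_0$, $\tau\le\tau_0$ and $T\ge C$,*

$$\delta F_q\asymp\tau^2\qquad(-1/J_\Omega<q\le+\infty), \tag{7}$$

$$c\,\tau^{2+J_\Omega+1/q}\le\delta F_q\le C\tau^{3+1/q}\qquad(-\infty\le q<-1). \tag{8}$$

*Suppose also that $Z$ and $\dot Z$ have no common zero on $\Omega$, as holds when $r$ stays away from zero. Then $\delta F_{-\infty}\asymp\tau^{2+J_\Omega}$ once $T$ is large enough in terms of $\tau$. Thus $\Delta H=J_\Omega$ is a positive integer.*

*Proof.* By Theorem 1 and analyticity in time, some $g_j$ is nonzero at each point of $\Omega$. Compactness gives a finite $J=J_\Omega$, and (5) holds after a transient.

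*Lower bounds.* On every time interval of a small fixed length, one of $R^{(1)},\dots,R^{(J+1)}$ stays bounded away from zero. The classical sublevel estimate [14] states that, if $|u^{(j)}|\ge1$ on an interval, the set $\{|u|\le s\}$ has measure at most $C_js^{1/j}$. Consequently, $|\dot R|\le s$ for a fraction at most $Cs^{1/J}$ of the time.

For $q<0$, (6) bounds $\langle D^q\rangle$ by $C\tau^q$ times the time average of $\max(|\dot R|,\tau^J)^q$. This average is bounded for $q>-1/J$, and it is at most $C\tau^{Jq+1}$ for $q<-1/J$. This proves the lower bounds for finite negative $q$. The bound for $q=-\infty$ is immediate from (6), and those for $q\ge0$ follow because $F_q$ increases with $q$.

*Upper bounds.* Since $r$ is Lipschitz, $D\le C\tau$, which completes (7).

By the Lemma, $R$ varies by at least some $c_1>0$ in every unit interval. In particular, it reaches a value at least $c_1$ there. From such a time, move in the direction in which $R$ increases. As $R$ is bounded, we meet a critical point with $R\ge c_1$ within a bounded time. This also proves $J\ge1$.

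A segment containing such a critical point has $D\le C\tau^2$. These segments form a fraction at least $c\tau$ of all segments, which gives the upper bound in (8).

*The width.* Under the additional hypothesis, $\Omega$ has a $J$-flat point with $r>0$. For $J=1$, take a maximum of $R$ on $\Omega$. For $J\ge2$, any $J$-flat point will do, because $Z=0$ would imply $g_2=2|\dot Z|^2>0$.

The solution passes arbitrarily close to this point. By Taylor's theorem, a long enough record contains a segment with $D\le C\tau^{J+1}$. This matches the lower bound in (8). ∎

### 3. The spectrum of a cluster state

Define

$$\zeta_J(q)=\min_{0\le j\le J}\left[(2+j)q+\tfrac12j(j+1)\right]. \tag{9}$$

**Theorem 3.** *For almost every $(A,\nu)$, the following holds with $J=J(A,\nu)\le k-1$. Take a cluster state of type $(A,\nu)$ and accuracy $\eta\le\eta_0$ on any network with $K+\max_i|\omega_i|\le\Lambda$. Let $n\ge n_0$ and $\tau\le\tau_0$.*

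*(a) For $T\ge C$, the bounds (7) and (8) hold with $J$ in place of $J_\Omega$. In particular, $1\le\Delta H\le k-1$.*

*(b) If $T\ge C\tau^{-2k^2}$ and $\eta\le c\,\tau^{2k^2+k}$, then, for every real $q\ne0$,*

$$c\,\tau^{\zeta_J(q)}\le(\delta F_q)^q\le C\tau^{\zeta_J(q)}\ln^5(1/\tau). \tag{10}$$

*The constants depend only on $A$, $\nu$, $\Lambda$ and $q$. They do not depend on the size, topology or weights of the network.*

*Proof. Step 1: comparison with the ideal signal.* Equation (2) gives

$$|Z(t+s)-Z_{\varphi(t)}(s)|\le C\eta(1+s),\qquad s\ge0. \tag{11}$$

The rows of $P$ sum to one, so repeated differentiation of (1) bounds each derivative of $R$ in terms of $\Lambda$ alone. For $0\le s\le1$, the difference between $R$ and its ideal counterpart is thus $O(\eta)$, with a bounded derivative of order $J+2$. By interpolation, its derivatives up to order $J+1$ are $O(\eta^{1/(J+2)})$.

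The ideal signal satisfies (5) by compactness. Hence the true signal does too, for small $\eta$. The proofs of (7) and (8) used only (5) and the derivative bounds. This proves (a), and also (b) for $q>0$. From now on, $q<0$.

*Step 2: the measure of quiet windows.* Let $D_\varphi(\tau)$ be the value of $D([0,\tau])$ for the ideal signal. Let $V(s,\tau)$ be the normalised measure of $\{\varphi:D_\varphi(\tau)\le s\}$. We claim that, for $1\le j\le J$,

$$V(C\tau^{j+1},\tau)\ge c\,\tau^{j(j+1)/2}, \tag{12}$$

$$V(s,\tau)\le Cs^j\tau^{-j(j+1)/2}\ln^4(1/\tau)\qquad(c\tau^k\le s\le\tau). \tag{13}$$

By Proposition 2, $g_1,\dots,g_j$ form part of a coordinate system near a $j$-flat point with $Z\ne0$. The box $|g_l|\le\tau^{j+1-l}$, $1\le l\le j$, has measure at least $c\tau^{j(j+1)/2}$. On it, $M\le C\tau^{j+1}$ and $\rho\ge c$. The Lemma gives (12).

To prove (13) even near zeros of $Z$, we average over amplitudes, as in proofs of Marstrand's projection theorem [15]. Let the $z_a$ be independent standard complex Gaussians. Then $\varphi$ is uniform and independent of $A$, and $A$ has a positive density.

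Put $t_l=l\tau/k$ for $0\le l\le j$. As $\tau\to0$, the divided differences $Z[t_0,\dots,t_l]$ converge to the linearly independent functionals $Z^{(l)}(0)/l!$. Their covariance matrix is therefore uniformly positive definite for small $\tau$. Moreover,

$$Z(t_l)=l!\,(\tau/k)^l\,Z[t_0,\dots,t_l]+\text{a linear combination of }Z(t_0),\dots,Z(t_{l-1}).$$

Given the earlier values, $Z(t_l)$ is thus a circular Gaussian with some mean and with variance at least $c\tau^{2l}$.

The modulus of such a variable has density at most $C\tau^{-l}$, whatever the mean. This follows by integrating the Gaussian density over a circle, whose part inside any disc of radius $x$ has length at most $2\pi x$.

The event $D_\varphi(\tau)\le s$ requires every $|Z(t_l)|$ to be within $s$ of $|Z(t_0)|$. Successive conditioning gives

$$\mathbb E_A\,V(s,\tau)\le C\prod_{l=1}^j\frac{s}{\tau^l}.$$

Take $s=2^{-m}$ and $\tau=2^{-m'}$, divide by the right side, and sum with weights $(mm')^{-2}$. The resulting sum has finite expectation, so it is finite for almost every $A$. This proves (13) at dyadic arguments. Monotonicity of $V$ extends it to the others.

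*Step 3: moments on the torus.* Let $\Psi_\tau(\varphi)=D_\varphi(\tau)^q$. From (12) and $D_\varphi\le C\tau$,

$$\int\Psi_\tau\ge c\max_{0\le j\le J}\tau^{(j+1)q+j(j+1)/2}=c\,\tau^{\zeta_J(q)-q}.$$

For the upper bound, divide the range $c\tau^{J+1}\le D_\varphi\le C\tau$ into $O(\ln(1/\tau))$ dyadic classes. The class with upper end $s$ contributes at most $Cs^qV(s,\tau)$.

For $\tau^{j+1}\le s\le\tau^j$, apply (13) with index $j$. The resulting bound is a power of $s$, so it is largest at an endpoint. At $s=\tau^{l+1}$, with $l=j-1$ or $l=j$, it equals $C\tau^{(l+1)q+l(l+1)/2}\ln^4(1/\tau)$. Below $\tau^{J+1}$ use the index $J$, and above $\tau$ use $V\le1$. Altogether,

$$c\,\tau^{\zeta_J(q)}\le\tau^q\int\Psi_\tau\le C\tau^{\zeta_J(q)}\ln^5(1/\tau). \tag{14}$$

*Step 4: passage to a finite record.* Almost every $\nu$ satisfies the Diophantine condition

$$|m\cdot\nu|\ge c|m|^{-k},\qquad m\in\mathbb Z^k\setminus\{0\}. \tag{15}$$

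The function $D_\varphi(\tau)$ is uniformly Lipschitz in $\varphi$ and at least $c\tau^k$. Hence $\Psi_\tau$ changes by a bounded factor on balls of radius $\varrho=c\tau^k$. It is therefore comparable to its convolution with a smooth probability kernel of that radius.

The Fourier coefficients of this convolution are at most $C(1+\varrho|m|)^{-2k-1}\int\Psi_\tau$. By (15), its average along any linear orbit of duration $T_0$ differs from $\int\Psi_\tau$ by at most

$$\frac{C}{T_0}\sum_{m\ne0}\frac{|m|^k}{(1+\varrho|m|)^{2k+1}}\int\Psi_\tau\le\frac{C\varrho^{-2k}}{T_0}\int\Psi_\tau .$$

For $T_0=C\tau^{-2k^2}$, every such orbit average of $\Psi_\tau$ is thus comparable to $\int\Psi_\tau$. The same holds for the window lengths $\tau/2$ and $2\tau$.

Cut the record into blocks of duration $T_0$. By (11), the true signal differs from an ideal one by at most $C\eta T_0$ on each block. By hypothesis, this is a small multiple of $\tau^k$. The values of $D$ for the two signals are therefore comparable.

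Finally, each segment contains every window of length $\tau/2$ that starts in its first half. It is contained in every window of length $2\tau$ that starts in the preceding segment. Since $D$ increases under inclusion,

$$c\int\Psi_{2\tau}\le\langle D^q\rangle\le C\int\Psi_{\tau/2}.$$

Together with (6) and (14), this proves (10). ∎

For three clusters, $H_q=\zeta_J(q)/q$ reads

$$H_q=\begin{cases}2,&q\ge-1,\\ 3+1/q,&-2\le q\le-1,\\ 3+1/q\ \text{ if }J=1,\qquad 4+3/q\ \text{ if }J=2,&q\le-2.\end{cases}$$

In general, the Legendre spectrum has its vertices at $\alpha_j=2+j$ and $f(\alpha_j)=1-j(j+1)/2$, for $0\le j\le J$. The negative values for $j\ge2$ describe windows so rare that only long records contain them. They are negative dimensions in Mandelbrot's sense [16].

### 4. Arbitrarily short windows on a fixed network

The scaling range in Theorem 3(b) has a lower end that depends on $\eta$. For weakly linked modules and most frequencies, this restriction can be removed.

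Fix the modules and $K$ of Proposition 1, and multiply all weights between modules by $\kappa>0$. Take $\omega^0$ with $\Theta\sigma<K/2$, and let $(A,\nu^0)$ be its type. Assume that this type satisfies Proposition 2(a)–(c), and that its ideal signal has no common zero of $Z$ and $\dot Z$. For $k\le4$, almost every such $\omega^0$ qualifies. Adding a constant to the frequencies of each module changes $\nu$ and leaves $A$ fixed.

**Theorem 4.** *Let $\nu$ range over a sufficiently small ball about $\nu^0$. On a subset whose relative measure tends to one as $\kappa\to0$, every solution covered by Proposition 1 satisfies (10) with $J=J(A,\nu^0)$. This holds after a transient, for every $\tau\le\tau_0$, every $n\ge n_0$ and all sufficiently long records.*

We use two classical results.

- *Persistence* [17]. Let a compact invariant manifold be exponentially attracting and carry an isometric flow. For each finite $\ell$, it persists under sufficiently small smooth perturbations. The new manifold is $C^\ell$-close to the old one, depends on parameters in a $C^\ell$ way, and attracts a fixed neighbourhood.
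- *The Arnold–Moser theorem with parameters* [18]. Let $\ell$ be sufficiently large, let $\nu$ range over a ball, and let $u(\varphi,\nu)\to0$ in $C^\ell$. On a set of $\nu$ whose relative measure tends to one, the field $\nu+u$ on $\mathbb T^k$ is $C^1$-conjugate to a constant field satisfying (15).

*Proof.* For $\kappa=0$, the locked modules form an exponentially attracting $k$-torus with linear flow. The two results give a nearby attracting torus, with Diophantine linear flow for the stated set of $\nu$. The solutions of Proposition 1 come within $O(\kappa)$ of the old torus, so they converge to the new one.

On the ideal torus, $G_j$ has rank $j$ at all its zeros for $j\le J$. Where $Z\ne0$, this is Proposition 2(a). Where $Z=0$, we have $\nu\cdot\nabla g_1=g_2=2|\dot Z|^2>0$, so only $j=1$ occurs and the rank is one.

This rank property survives $C^1$-small perturbations. So do the existence of a $J$-flat point with $Z\ne0$ and the absence of $(J+1)$-flat points. None of these properties is affected by the conjugacy. Hence (5) and (12) hold on the new torus.

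By the rank property, the image of Lebesgue measure under each $G_j$ has a bounded density near zero. By the Lemma, $D\le s$ forces $|g_l|\le Cs/\tau^l$. Keeping those constraints whose right side is below a small fixed constant gives (13), even without the logarithm.

Step 3 and the orbit averages of Step 4 now apply unchanged. On sufficiently late blocks of duration $T_0$, the solution is arbitrarily close to an orbit on the torus. The earlier segments have $D\ge c\tau^{J+1}$ and form a vanishing fraction as $T\to\infty$. This proves (10). ∎

## V. DISCUSSION AND CONCLUSIONS

We have derived the relation between cluster synchronisation and multifractality that was proposed in [2] on numerical grounds. The main findings are these:

- **Failure to lock is enough for multifractality.** For almost all frequencies, every solution of a network without a locked state has $\Delta H\ge1$. This includes the weighted and binary connectome cores at every coupling where no locked state exists.
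- **Positive moments carry no information about the network.** All such systems have the small-window exponent $H_q=2$ for $q>0$. Differences can appear only for $q<0$, which is where they were found in [2].
- **The width bounds the number of clusters.** A generic cluster state has the spectrum (9), and it contains at least $\Delta H+1$ clusters. The bound is attained for every $k$.

This multifractality is a scaling property of moments. The function $R(t)$ is analytic, and the spectrum comes from its degenerate extrema. It does not indicate a cascade or criticality.

The results have limits. They concern linear detrending and short windows. Theorem 3 assumes nearly constant cluster amplitudes and speeds, and its conditions on $T$ and $\eta$ are crude. We have not reanalysed the data of [2] or checked that its three clusters satisfy these conditions. Slopes fitted over a limited range of windows need not equal the limiting exponents.

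It remains open to find the shortest record that resolves the $j$th kink. The exact negative-$q$ spectrum of chaotic attractors is also open, since Theorem 2 gives only bounds and the width.

In summary, the small-window spectrum of a generic cluster state is fixed by one integer: the number of successive time derivatives of the order parameter that the clusters can make vanish together.
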